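\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}

\begin{document}

\title{A Short Proof of the Length Bounds for Locally Repairable Codes with Functional Repair}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Song and Yuen studied $[n,k]$ linear storage codes in which any $t$ or fewer failed nodes can be functionally repaired one after another, each from at most $r$ nodes. They proved that $n\geq k+\lceil 2k/r\rceil$ when $t=2$ and that $n\geq k+\lceil(2k+\lceil k/r\rceil)/r\rceil$ when $t=3$. We prove both bounds in full generality by one exchange step and one double count, without repair graphs, block decompositions or systems of inequalities. We also give short proofs that binary codes with exact repair attain the bounds for all parameters covered by Song and Yuen. As a by-product, the same method extends the tight rate bound of Balaji, Kini and Kumar, for every $t$ and $r\geq3$, from exact to functional repair.
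\end{abstract}

\begin{IEEEkeywords}
Distributed storage, locally repairable codes, functional repair, sequential repair, double counting.
\end{IEEEkeywords}

\section{Introduction}

In a distributed storage system, $k$ data symbols are encoded into $n$ symbols held by different nodes. When a node fails, a newcomer takes its place and computes a symbol from those of other nodes. A \emph{locally repairable code} (LRC) limits the number of nodes contacted to $r$, the locality \cite{Gopalan,Oggier}. Repair is \emph{exact} if the lost symbol itself is restored. It is \emph{functional} if the new symbol may differ, as long as the system still holds the data and can survive later failures \cite{Dimakis}. This paper concerns the least length $n$ that allows several simultaneous failures to be repaired locally.

\subsection{Sequential Repair of Multiple Failures}

Prakash, Lalitha and Kumar \cite{PLK} introduced \emph{sequential} repair, in which $t$ failed nodes are replaced in some order and a newcomer may contact earlier newcomers. For exact repair and $t=2$ they proved $k/n\leq r/(r+2)$, by studying the span of the parity checks of weight at most $r+1$.

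Balaji, Prasanth and Kumar used this span for $t=3$ and $t=4$ \cite{BPK3,BPK4}. Balaji, Kini and Kumar \cite{BKK} then determined the optimal rate for every $t$ and $r\geq3$. These proofs put a matrix of low-weight checks in block form, derive inequalities between the block sizes, and eliminate the sizes by substitution or linear programming. They assume exact repair, which guarantees that the low-weight checks alone define a code of minimum distance greater than $t$.

\subsection{Bounds under Functional Repair}

Under functional repair, the checks used in a repair belong to the \emph{next} code and need not be checks of the current one, so the preceding reasoning does not apply. Single failures were studied by Hollmann \cite{Hollmann}. For multiple failures, Song and Yuen \cite{SY} proved
\begin{align}
n&\geq k+\left\lceil\frac{2k}{r}\right\rceil &&\text{if } t=2,\label{eq:two}\\
n&\geq k+\left\lceil\frac{2k+\lceil k/r\rceil}{r}\right\rceil &&\text{if } t=3,\label{eq:three}
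\end{align}
and gave binary codes with exact repair that attain these bounds for a range of parameters.

Their proof of \eqref{eq:three} starts from a directed acyclic repair graph with the fewest sources. An exchange argument yields eight local properties of this graph. The sources are then divided into four classes, and three kinds of edges are counted, the third by a further case analysis and an injection. The later paper \cite{SCY} uses the same proof for exact repair. We know of no other proof of \eqref{eq:three} for functional repair.

\subsection{Our Contribution}

Our main contribution is a short proof of \eqref{eq:two} and \eqref{eq:three}. It consists of Lemma~\ref{lem:hall} and the proofs of Theorems~\ref{thm:two} and~\ref{thm:three}, and it uses no outside result. We take as many independent low-weight checks as any state of the system has, and let each check pay tokens to its coordinates. For $t=3$, each check pays at most $(r+1)^2$ tokens and each coordinate receives at least $2r+1$. Hence
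\[
(2r+1)\,n\leq(r+1)^2(n-k),
\]
which is \eqref{eq:three} after rounding.

Several ingredients come from earlier work. Lemma~\ref{lem:hall} is the exchange idea of \cite[Section III]{SY}, which we state and prove for independent checks instead of repair graphs. Its conclusion is the Hall-type condition familiar from combinatorial batch codes \cite{PSW}. The use of independent low-weight checks, and the count for $t=2$, go back to \cite{PLK}. The small configurations that we exclude were excluded for exact repair, by minimum distance, in \cite{BPK3,BPK4}. Counting by payments is the standard discharging method.

The simplification has two sources. First, the exchange lemma in this form can stand in for minimum distance, so the repair graph and its distinction between sources and inner nodes are unnecessary. Second, one payment rule replaces both the edge classification of \cite{SY} and the block-size inequalities of \cite{BPK4,BKK}.

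We add two supplements, on which the main proof does not depend:

1) A similar payment rule proves the rate bound of \cite{BKK} for functional repair (Theorem~\ref{thm:all}). To our knowledge this extension is new for $t\geq4$.

2) The tightness results of \cite{SY} follow from two explicit graphs (Theorems~\ref{thm:con2} and~\ref{thm:con3}), without the Gale--Ryser theorem.

\subsection{Organization}

Section II gives the definitions and Section III the exchange lemma. Section IV proves the bounds, Section V constructs codes that attain them, and Section VI concludes. The proof for general $t$ is in the Appendix.

\section{Preliminary}

Throughout, $n,k,r,t$ are positive integers and $\mathbb F$ is any field. Write $[n]=\{1,\ldots,n\}$ and $\overline E=[n]\setminus E$. For a linear code $\mathcal C\subseteq\mathbb F^n$, let $\mathcal C^\perp$ be its dual and $\mathcal C|_E$ its projection onto the coordinates in $E$.

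\subsection{Locally repairable codes}

We use the model of \cite{SY} unchanged.

\begin{defn}
A linear code $\mathcal C$ is \emph{$(E,r)$-repairable} if $E$ has an ordering $i_1,\ldots,i_s$ with the following property. For each $p\in[s]$ there are a set $R_p\subseteq\overline E\cup\{i_1,\ldots,i_{p-1}\}$ with $|R_p|\leq r$ and scalars $a_{p,j}$ such that
\begin{equation}\label{eq:repair}
x_{i_p}-\sum_{j\in R_p}a_{p,j}x_j=0\qquad\text{for all }x\in\mathcal C.
\end{equation}
\end{defn}

\begin{defn}\label{def:flrc}
An \emph{$(n,k,r,t)$-functional locally repairable code (FLRC)} is a nonempty family $\mathcal F$ of $[n,k]$ linear codes over $\mathbb F$ such that, for every $\mathcal C\in\mathcal F$ and every $E\subseteq[n]$ with $|E|\leq t$, some $(E,r)$-repairable $\mathcal C'\in\mathcal F$ satisfies $\mathcal C'|_{\overline E}=\mathcal C|_{\overline E}$. If $\mathcal F$ has a single member, that member is an \emph{$(n,k,r,t)$-exact locally repairable code (ELRC)}.
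\end{defn}

\subsection{Check systems}

A \emph{check} of $\mathcal C$ will mean a vector of $\mathcal C^\perp$ with at most $r+1$ nonzero entries. A check $h$ \emph{contains} the coordinate $i$ if $h_i\neq0$. It \emph{meets} a set $E$ if it contains some coordinate of $E$.

\begin{defn}
A \emph{check system} of an FLRC $\mathcal F$ is a linearly independent set of checks of a single code in $\mathcal F$. It is \emph{maximum} if no check system of $\mathcal F$, from any of its codes, is larger.
\end{defn}

Every dual code has dimension $n-k$, so every check system $H$ satisfies $|H|\leq n-k$. In particular, a maximum check system exists.

\section{A Property of Maximum Check Systems}

\begin{lem}\label{lem:hall}
Let $H$ be a maximum check system of an $(n,k,r,t)$-FLRC. Every $E\subseteq[n]$ with $|E|\leq t$ is met by at least $|E|$ checks of $H$.
\end{lem}

\begin{IEEEproof}
Let $H$ consist of checks of $\mathcal C$, and take $\mathcal C'$ as in Definition~\ref{def:flrc}. The checks of $H$ that do not meet $E$ are also checks of $\mathcal C'$, because $\mathcal C'|_{\overline E}=\mathcal C|_{\overline E}$. Add to them the $|E|$ checks of $\mathcal C'$ given by \eqref{eq:repair}. On the coordinates in $E$, the old checks vanish and the new ones form a triangular matrix with unit diagonal. The resulting set is therefore linearly independent, so it is a check system. As $H$ is maximum, at least $|E|$ checks were dropped.
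\end{IEEEproof}

\section{Bounds on Code Length}

Fix a maximum check system $H$ of an FLRC with $t\geq2$. In this section, ``check'' means a member of $H$. The \emph{degree} of a coordinate is the number of checks containing it, and a coordinate of degree $1$ is called \emph{private}. By Lemma~\ref{lem:hall} with $|E|=1$ and $|E|=2$, every coordinate has positive degree and no check contains two private coordinates.

\subsection{Length of an $(n,k,r,2)$-FLRC}

\begin{thm}[Song and Yuen]\label{thm:two}
Every $(n,k,r,2)$-FLRC satisfies $n\geq k+\lceil 2k/r\rceil$.
\end{thm}

\begin{IEEEproof}
Let each check pay one token to each of its coordinates, and one more to its private coordinate if it has one. Each check pays at most $r+2$ and each coordinate receives at least $2$. Thus $2n\leq(r+2)|H|\leq(r+2)(n-k)$, that is, $n-k\geq2k/r$. Now round up.
\end{IEEEproof}

\subsection{Length of an $(n,k,r,3)$-FLRC}

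\begin{thm}[Song and Yuen]\label{thm:three}
Every $(n,k,r,3)$-FLRC satisfies
\[
n\geq k+\left\lceil\frac{2k+\lceil k/r\rceil}{r}\right\rceil.
\]
\end{thm}

\begin{IEEEproof}
A check with a private coordinate pays $2r+1$ tokens to that coordinate and $r$ to each of its other coordinates. A check with no private coordinate pays $r+1$ to each of its coordinates. In either case it pays at most $(r+1)^2$ in total. Every coordinate $i$ receives at least $2r+1$:
\begin{itemize}
\item If $i$ has degree $1$, it receives $2r+1$.
\item If $i$ has degree $2$, its two checks cannot both have private coordinates. Those two coordinates and $i$ would form a set of size three met by only two checks, contrary to Lemma~\ref{lem:hall}. So $i$ receives at least $r+(r+1)$.
\item If $i$ has degree at least $3$, it receives at least $3r\geq2r+1$.
\end{itemize}
Hence $(2r+1)n\leq(r+1)^2|H|\leq(r+1)^2(n-k)$, that is, $r(n-k)\geq2k+k/r$. The left side is an integer, so it is at least $2k+\lceil k/r\rceil$. Divide by $r$ and round up.
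\end{IEEEproof}

This completes the proof of the main theorem. The next example shows where the payments come from.

\begin{exam}
Consider the binary $(r+1)\times(r+1)$ arrays whose rows and columns all have even weight. Here $n=(r+1)^2$ and $k=r^2$. The $r+1$ row checks and the first $r$ column checks form a maximum check system, whose private coordinates are those of the last column. Each of these receives $2r+1$ from its row. Every other coordinate receives $r$ from its row and $r+1$ from its column. Both estimates in the proof are then equalities.
\end{exam}

\subsection{Length for General $t$}

Put $\beta_0=0$ and $\beta_d=r^{-1}+\cdots+r^{-d}$ for $d\geq1$.

\begin{thm}\label{thm:all}
If $r\geq3$ and $t\geq2$, every $(n,k,r,t)$-FLRC satisfies
\[
n\geq\bigl(1+\beta_{\lfloor t/2\rfloor}+\beta_{\lceil t/2\rceil}\bigr)k.
\]
\end{thm}

\begin{IEEEproof}
See the Appendix.
\end{IEEEproof}

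For ELRCs this is the bound of \cite{BKK}, where binary ELRCs attaining it are constructed for every $t$ and every $r\geq3$. So for $r\geq3$, functional repair does not raise the optimal rate, whatever the number of failures.

\section{Code Construction}

We now show that \eqref{eq:two} and \eqref{eq:three} are attained for all parameters covered in \cite{SY}. We use the known link between girth and sequential repair \cite{RMV,BKK}.

\begin{lem}\label{lem:graph}
Suppose a simple graph consists of a root and $m$ other vertices, has at least $k+m$ edges, and has no cycle of length at most $t$. If every vertex other than the root has degree at most $r+1$, then a binary $(k+m,k,r,t)$-ELRC exists.
\end{lem}

\begin{IEEEproof}
Keep exactly $k+m$ edges and place a bit on each. Require the bits at each non-root vertex to sum to zero. The solution space has dimension at least $k$; take a subspace of dimension $k$. A nonempty set of at most $t$ erased edges is a forest, so it has a leaf other than the root. The equation at that leaf recovers one erased bit from at most $r$ available bits. Repeat until no erasure is left.
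\end{IEEEproof}

\subsection{Optimal Codes for $t=2$}

The next construction is essentially the graph code of \cite{BPK3}. Its range includes the range $\lfloor k/r\rfloor\geq r$ of \cite{SY}.

\begin{thm}\label{thm:con2}
If $m=\lceil2k/r\rceil>r$, a binary $(k+m,k,r,2)$-ELRC exists.
\end{thm}

\begin{IEEEproof}
On $\mathbb Z_m$, join each $i$ to $i\pm j$ for $1\leq j\leq\lfloor r/2\rfloor$. If $r$ is odd, also join $i$ to $i+\lfloor m/2\rfloor$ for $0\leq i<\lfloor m/2\rfloor$. Since $m>r$, this is a simple graph with degrees at most $r$ and with $\lfloor mr/2\rfloor\geq k$ edges. Join a root to all $m$ vertices and apply Lemma~\ref{lem:graph}.
\end{IEEEproof}

\subsection{Optimal Codes for $t=3$}

The next construction is the mesh of \cite{SY}, described as a graph. Put
\[
b=\lceil k/r\rceil,\qquad \ell=\lceil(2k+b)/r\rceil-b,\qquad \lambda=k\bmod r,
\]
so that the right side of \eqref{eq:three} is $k+b+\ell$.

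\begin{thm}[Song and Yuen]\label{thm:con3}
A binary $(k+b+\ell,k,r,3)$-ELRC exists in each of the following cases:
\begin{itemize}
\item[(i)] $\lambda=0$ and $b\geq r$;
\item[(ii)] $\lambda>0$, $\ell\geq r+\lambda+1$ and $b\geq2r-\lambda+1$.
\end{itemize}
\end{thm}

\begin{IEEEproof}
Take disjoint sets $A$ and $B$ of sizes $\ell$ and $b$, and join a root to all of $A$. Let $e=br-k$.

In case (i), $e=0$ and we put $B'=B$. In case (ii), $e=r-\lambda$ and we place a star with $e$ edges in $B$. Join its centre to $\lambda+1$ vertices of $A$, and join each of its leaves to the same $r$ further vertices of $A$. All vertices of the star now have degree $r+1$. Let $B'$ be the rest of $B$. In both cases $|B'|\geq r$, and each vertex of $A$ has at most $r$ neighbours in $B$.

Form a list in which each vertex of $A$ appears $r-d$ times consecutively, where $d$ is its current number of neighbours in $B$. Since $\ell r\geq2k+b-br=(r+1)b-2e$, the list has length
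\[
\ell r-\bigl((r+1)(b-|B'|)-2e\bigr)\geq(r+1)|B'|.
\]
Join its first $(r+1)|B'|$ entries to the vertices of $B'$, taken in cyclic order. No edge is repeated, because $|B'|\geq r$.

Degrees are now exactly $r+1$ in $B$ and at most $r+1$ in $A$, and there are $\ell+(r+1)b-e=k+b+\ell$ edges. The graph is bipartite apart from the star edges, and the ends of a star edge have no common neighbour. So there is no triangle, and Lemma~\ref{lem:graph} applies with $m=b+\ell$.
\end{IEEEproof}

\section{Conclusions}

The length bounds of Song and Yuen rest on a single fact: in a maximum check system, any $s\leq t$ coordinates are met by at least $s$ checks. A double count turns this fact into the bounds for $t=2$ and $t=3$, and into the optimal rate bound for all $t$ when $r\geq3$. We have not addressed the least length for every individual $k$, or the optimal rate for $r=2$ and general $t$.

\appendix[Proof of Theorem \ref{thm:all}]

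The layers used below correspond to the staircase form in \cite{BKK}. Keep the notation of Section IV, and put $p=\lfloor t/2\rfloor$, $q=\lceil t/2\rceil$ and $\sigma=\beta_p+\beta_q$. Note that $r\beta_d=1+\beta_{d-1}$ for $d\geq1$, and that $\sigma<2/(r-1)\leq3/r$.

Form a multigraph whose vertices are the checks and a root. A coordinate of degree $2$ is an edge between its two checks, and a private coordinate is an edge between its check and the root. A connected subgraph that contains the root and a cycle has more edges than checks. By Lemma~\ref{lem:hall}, it has more than $t$ edges.

Choose a breadth-first spanning tree of the component of the root. A check at depth $d$ pays $\sigma-\beta_{d-1}$, which may be negative, to the edge leading to its parent. It pays $\beta_d$ to each of its other coordinates, so its total is at most $\sigma-\beta_{d-1}+r\beta_d=1+\sigma$. A check outside the component pays $\beta_q$ to each of its coordinates, in total at most $(r+1)\beta_q=1+\beta_{q-1}+\beta_q\leq1+\sigma$. The root pays $\beta_0=0$ to each of its edges. Every coordinate receives at least $\sigma$:
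\begin{itemize}
\item A tree edge between depths $d-1$ and $d$ receives $\beta_{d-1}+(\sigma-\beta_{d-1})=\sigma$.
\item Any other edge of the component joins depths $i$ and $j$ with $i\leq j\leq i+1$. Together with the tree paths from its ends to the root, it forms a connected subgraph with a cycle and at most $i+j+1$ edges. So $i+j\geq t$, which forces $i\geq p$ and $j\geq q$. The edge receives $\beta_i+\beta_j\geq\sigma$.
\item An edge outside the component receives $2\beta_q\geq\sigma$.
\item A coordinate of degree at least $3$ receives at least $3\beta_1=3/r\geq\sigma$.
\end{itemize}
Hence $\sigma n\leq(1+\sigma)|H|\leq(1+\sigma)(n-k)$, that is, $n\geq(1+\sigma)k$. \hfill$\blacksquare$

\end{document}
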